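\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Isom}{Isom}

\title[Rigidity and subvarieties of Oeljeklaus-Toma manifolds]{Rigidity in the large and subvarieties of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the deformations in the large of Oeljeklaus-Toma manifolds of simple type: all of them are biholomorphic to the given manifold.
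For an arbitrary Oeljeklaus-Toma manifold, we prove that a smooth family over the disc having it as general fibre is trivial, and that every irreducible subvariety is flat affine.
These results follow from a vanishing theorem for twisted holomorphic functions on compact manifolds with an equivariant map to a product of half-planes.
\end{abstract}

\maketitle

\section*{Introduction}

The fibres of a smooth family of compact complex manifolds share their flat line bundles, and hence their {\em Morse-Novikov cohomology}, the cohomology of the twisted differential $d_\vartheta=d-\vartheta\wedge\cdot\,$ attached to a closed $1$-form $\vartheta$. Holomorphic sections of these bundles, however, may appear on special fibres, and the complex structure itself may jump. Even a manifold without small deformations might be the general fibre of a family whose central fibre is different. For this reason the {\em deformations in the large} of a non-K\"ahler manifold are rarely known. Catanese determined them for complex tori \cite{catanese}, and Rollenske for several classes of nilmanifolds \cite{rollenske}. See \cite{hst,wehler} for recent progress on nilmanifolds.

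In this note we solve the problem for {\em Oeljeklaus-Toma manifolds} of simple type \cite{ot}. These are quotients of $\HH^s\times\C^t$ built from a number field, and in dimension two they are Inoue surfaces of type $S^0$ \cite{inoue}. For surfaces the answer follows from the classification of class VII surfaces with $b_2=0$, see \cite{inoue,lyz,teleman}. See also Brunella's characterization of Inoue surfaces by positive pluriharmonic functions \cite{brunella}. In higher dimension, the best result we know of is local: Angella, Parton and Vuletescu proved that Oeljeklaus-Toma manifolds of simple type have no small deformations \cite{apv}.

We prove that every deformation in the large of an Oeljeklaus-Toma manifold of simple type is biholomorphic to it, see Theorem \ref{thm:large}. Deformation limits are controlled without any assumption on the type. If uncountably many fibres of a family over the disc are biholomorphic, respectively bimeromorphic, to a given Oeljeklaus-Toma manifold, then so are all the fibres, see Theorem \ref{thm:family}. The reason is that holomorphic maps to such a manifold satisfy a Montel theorem in each homotopy class, although the target is covered by entire curves, see Theorem \ref{thm:montel}.

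The same method describes the subvarieties. It is known that there are no curves \cite{verbitskaya} and no divisors \cite{bo}, and no proper subvarieties of positive dimension when $t=1$ \cite{ov}. Ornea, Verbitsky and Vuletescu showed that the subvarieties of smallest positive dimension are flat affine \cite{ovv}. We prove that {\em all} irreducible subvarieties are flat affine, see Theorem \ref{thm:flat}.

We follow Angella, Otiman and Tardini \cite{aot} in studying Oeljeklaus-Toma manifolds through twisted cohomology. They use the arithmetic of the number field to verify, for certain Oeljeklaus-Toma manifolds with $t=1$, the Mostow condition, a Zariski density property of the lattice. Twisted cohomology is then computed by forms invariant under a connected group. (The twisted de Rham and Dolbeault cohomologies were later studied in general in \cite{io,otiman-toma}.) We work on a manifold which is not known to be locally homogeneous, such as the central fibre of a family. We consider the closure of the lattice in the isometry group of a space of germs, and we show that arithmetic forces this closure to be large, see Proposition \ref{prop:density}. The outcome is that twisted holomorphic functions are constant, see Theorem \ref{thm:liouville}. On the Oeljeklaus-Toma manifold itself this goes back to \cite{ot}.

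Three further ideas are borrowed. The exact semipositive form \eqref{eq:omega} is the tool of \cite{ov,verbitskaya}. Following a map to the model through a degeneration is the strategy of \cite{catanese,rollenske}, where it is applied to Albanese maps. The use of a minimal subvariety in Section \ref{sec:sub} comes from \cite{ovv}.

\section{Oeljeklaus-Toma manifolds and equivariant maps}

Let $K$ be a number field with $s\geq1$ real embeddings $\sigma_1,\dots,\sigma_s$ and $2t\geq2$ non-real ones. Choose one embedding $\sigma_{s+1},\dots,\sigma_{n}$ in each conjugate pair, where $n:=s+t$. Set $\sigma:=(\sigma_1,\dots,\sigma_n)$ and $\sigma_\R:=(\sigma_1,\dots,\sigma_s)$. Let $U$ be a group of totally positive units which $\log\sigma_\R$ maps isomorphically onto a lattice of $\R^s$. The group $\Gamma:=\OK\rtimes U$ acts on $\D:=\HH^s\times\C^t$ by
$$ \gamma\cdot z \;=\; \big(\sigma_j(u)z_j+\sigma_j(a)\big)_{j=1,\dots,n}\;,\qquad \gamma=(a,u)\;. $$
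By \cite{ot}, the quotient $X=X(K,U):=\Gamma\backslash\D$ is a compact complex manifold. It is {\em of simple type} if $U$ lies in no proper subfield of $K$.

Since the $\sigma_j$ are injective,
\begin{equation}\label{eq:arith}
\sigma_j(a)\neq0 \quad\text{and}\quad \sigma_j(u)\neq1 \qquad\text{for all } j,\ a\neq0,\ u\neq1\;.
\end{equation}
In particular, $\Gamma$ acts freely on $\HH^s$. Write $w=x+\sqrt{-1}\,y$ for the coordinates of $\HH^s$. The forms
\begin{equation}\label{eq:omega}
\alpha\;:=\;\sum_{k=1}^s\frac{dx_k}{y_k}\;,\qquad \omega\;:=\;d\alpha\;=\;\sum_{k=1}^s\frac{dx_k\wedge dy_k}{y_k^2}
\end{equation}
are $\Gamma$-invariant, and $\omega$ is a K\"ahler form on $\HH^s$.

An {\em equivariant pair} $(Z,w)$ consists of a compact connected complex manifold $Z$, a connected Galois covering $\wt Z\to Z$ whose group is a subgroup $\Gamma_0\subset\Gamma$, and a $\Gamma_0$-equivariant holomorphic map $w\colon\wt Z\to\HH^s$. We set $y:=\Im w$ and $\Lambda_0:=\Gamma_0\cap\OK$, and we denote by $U_0$ the image of $\Gamma_0$ in $U$. The {\em rank} of a holomorphic map is its generic rank.

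Every holomorphic map $Z\to X$ gives an equivariant pair. Pairs can also be restricted. If $A\subset Z$ is an irreducible analytic subset and $\widehat A$ is a resolution of $A$, then each of the countably many connected components of $\widehat A\times_Z\wt Z$ gives a pair.

Given a pair, we split $\{1,\dots,s\}$ into {\em blocks}, putting $k$ and $l$ in the same block when $\sigma_k=\sigma_l$ on $U_0$.

\begin{lem}\label{lem:blocks}
Let $(Z,w)$ be an equivariant pair. Then:
\begin{enumerate}
\item[(i)] the map $y\colon\wt Z/\Lambda_0\to\R_{>0}^s$ is proper;
\item[(ii)] for each block $I$ there is a vector $v_I\in\R^I\subset\R^s$, with positive entries, such that $y(\wt Z)$ lies in $V:=\bigoplus_I\R v_I$, and $w(\wt Z)$ lies in a translate of $V_\C$;
\item[(iii)] $w$ is constant if and only if $\Gamma_0$ is trivial, if and only if $U_0$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
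The group $U_0$ acts cocompactly on $\wt Z/\Lambda_0$ and properly on $\R^s_{>0}$, and $y$ is equivariant. This gives (i).

If $k$ and $l$ are in the same block, then $y_k/y_l$ descends to $Z$. Let $\lambda$ be its maximum. The pluriharmonic function $\lambda y_l-y_k$ is non-negative and has a zero, so it vanishes identically. Then $\lambda w_l-w_k$ is constant, and (ii) follows.

If $U_0$ is trivial, then $y$ is pluriharmonic on $Z$, so $w$ is constant. If $w$ is constant, then $\Gamma_0$ fixes a point of $\HH^s$, so it is trivial. This proves (iii).
\end{proof}

The group $U_0$ acts on the lines $\R v_I$ by distinct characters, so every invariant subspace of $V$ is a sum of some of these lines. Together with \eqref{eq:arith}, this yields:
\begin{equation}\label{eq:full}
\begin{array}{c}
\text{a $U_0$-invariant subspace of $V$ which contains $\sigma_\R(a)$}\\
\text{for some $a\in\OK\setminus\{0\}$ is equal to $V$.}
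\end{array}
\end{equation}

\section{Twisted holomorphic functions}

Let $(Z,w)$ be an equivariant pair. A function $h$ on $\wt Z$ is called {\em twisted} if there is a character $\chi\colon U_0\to\C^\times$ such that
$$ h\circ\gamma\;=\;\chi(u)\,h\qquad\text{for all }\gamma=(a,u)\in\Gamma_0\;. $$

\begin{thm}\label{thm:liouville}
Let $(Z,w)$ be an equivariant pair. Then every twisted holomorphic function on $\wt Z$ is constant. In particular, it is zero if its character is non-trivial.
\end{thm}

\begin{rmk}
One can write $\chi=\prod_{k\leq s}\sigma_k^{c_k}$ with $c_k\in\C$. Then $f:=h\prod_k y_k^{-c_k}$ is a function on $Z$, and $h$ is holomorphic exactly when $d_\vartheta f$ has type $(1,0)$, for $\vartheta:=-\sum_kc_k\,d\log y_k$. So the theorem computes a twisted Dolbeault cohomology in degree zero.
\end{rmk}

The proof needs some intermediate results.

\subsection{Density of the lattice on the space of germs}\label{subsec:germs}

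In this subsection we assume that $w$ has rank $r\geq1$, and that $h$ is a twisted holomorphic function such that
$$ F\;:=\;(w,h)\colon\wt Z\to\HH^s\times\C $$
has rank $r$ as well. The choice $h=0$ is allowed. The map $F$ is equivariant when $\Gamma_0$ acts on $\C$ through $\chi$.

Let $\wt Z^\circ$ be the set where $dw$ has rank $r$. It is the complement of a proper analytic subset, so it is connected. On it, $dF$ has constant rank $r$. Hence, near $\xi\in\wt Z^\circ$, the image of $F$ defines a germ $\wt\pi(\xi)$ of $r$-dimensional submanifold at the point $F(\xi)$.

Let $\wt B$ be the set of these germs, with the usual topology, in which the germs of one submanifold at its various points form an open set. Two $r$-dimensional submanifolds which agree near points arbitrarily close to a common point $p$ also agree near $p$. So $\wt B$ is Hausdorff. It is therefore a connected complex manifold of dimension $r$, and $F$ factors as
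$$ \wt Z^\circ\xrightarrow{\ \wt\pi\ }\wt B\xrightarrow{\ \iota\ }\HH^s\times\C\;, $$
with $\wt\pi$ a surjective submersion. The composition of $\iota$ with the projection to $\HH^s$ is an immersion. Thus $\omega$ pulls back to a K\"ahler form on $\wt B$, and $\Gamma_0$ acts on $\wt B$ freely and by isometries.

Recall that the isometry group of a connected Riemannian manifold, complete or not, is a Lie group and acts properly, see \cite[Chapters I and VI]{kn}.

\begin{lem}\label{lem:nondiscrete}
The subgroup $\Gamma_0\subset\Isom(\wt B)$ is not discrete.
\end{lem}

\begin{proof}
Suppose that it is. Then $B:=\wt B/\Gamma_0$ is a complex manifold with exact K\"ahler form $\omega=d\alpha$, and we have a surjective submersion $\pi\colon Z^\circ\to B$, where $Z^\circ:=\wt Z^\circ/\Gamma_0$. We show that the Stokes formula holds on $B$, although $B$ need not be compact.

Fix a Hermitian form $g$ on $Z$ and set $e:=\dim Z-r$. We claim that there is $c>0$ such that
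\begin{equation}\label{eq:lelong}
\int_{\pi^{-1}(b)}g^e\;\geq\;c\qquad\text{for all }b\in B\;.
\end{equation}
Indeed, let $\tilde b\in\wt B$ lift $b$ and set $p:=\iota(\tilde b)$. Since $\Gamma_0$ acts freely on $\wt B$, the fibre $\pi^{-1}(b)$ is isomorphic to $\wt\pi^{-1}(\tilde b)$. This is a non-empty union of connected components of the $e$-dimensional manifold $F^{-1}(p)\cap\wt Z^\circ$. Each such component is the complement of a proper analytic subset in an irreducible component of $F^{-1}(p)$, which is a closed analytic subset of $\wt Z$. Lelong's lower bound for the volume of an analytic set through the centre of a ball now gives \eqref{eq:lelong}. The constant is uniform because $Z$ is compact. (If $e=0$, take $c=1$.)

The set $Z\setminus Z^\circ$ is analytic, of real codimension at least two. So there are functions $\rho_\nu\in C_c^\infty(Z^\circ)$, with values in $[0,1]$ and eventually equal to $1$ on each compact subset of $Z^\circ$, such that $\int_Z|d\rho_\nu|\to0$. By integration along the fibres, define
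$$ f_\nu\;:=\;\pi_*(\rho_\nu\,g^e)\;\in\;C_c^\infty(B)\;. $$
By \eqref{eq:lelong}, $\liminf_\nu f_\nu(b)\geq c$ for every $b$. Choose a smooth function $\kappa\colon\R\to[0,1]$ with $\kappa(0)=0$ and $\kappa=1$ on $[c/2,\infty)$. Then $\kappa(f_\nu)$ has compact support. At each point of $B$ we have $\kappa(f_\nu)=1$ and $\kappa'(f_\nu)=0$ for large $\nu$.

Set $\beta:=\alpha\wedge\omega^{r-1}$. Integration along the fibres commutes with $d$, so
$$ \int_B\kappa(f_\nu)\,\omega^r\;=\;-\int_B\kappa'(f_\nu)\,df_\nu\wedge\beta\;=\;-\int_{Z^\circ}\kappa'(f_\nu\circ\pi)\,d(\rho_\nu g^e)\wedge w^*\beta\;. $$
The form $w^*\beta$ is smooth on the whole of $Z$. Hence the right-hand side is bounded by a constant times
$$ \int_Z|d\rho_\nu|+\int_{Z^\circ}|\kappa'(f_\nu\circ\pi)|\;, $$
which tends to $0$ by dominated convergence. By the Fatou lemma, the lower limit of the left-hand side is at least $\int_B\omega^r>0$. This is a contradiction.
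\end{proof}

The next statement plays the role that the Mostow condition has in \cite{aot}.

\begin{prop}\label{prop:density}
Under the assumptions of this subsection, $\Lambda_0\neq0$, $r=\dim V$, and $h$ is constant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nondiscrete}, there are non-trivial elements $\gamma_\nu=(a_\nu,u_\nu)\in\Gamma_0$ which tend to the identity in $\Isom(\wt B)$. Looking at the function $y$ at one point of $\wt B$, we find $\sigma_\R(u_\nu)\to(1,\dots,1)$. So $u_\nu=1$ for large $\nu$.

Let $A$ be the closure of $\Lambda_0$ in $\Isom(\wt B)$. It is an Abelian Lie group. Its identity component is open in $A$, so it contains an element $a\in\Lambda_0\setminus\{0\}$, and $a$ lies on a one-parameter subgroup of $A$. Every $\varphi\in A$ satisfies $\iota\circ\varphi=\iota+(\delta(\varphi),0)$, where $\delta\colon A\to\R^s$ is a continuous homomorphism extending $\sigma_\R$. Differentiating along the one-parameter subgroup, we see that $\sigma_\R(a)$ belongs to
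$$ V_0\;:=\;\big\{v\in\R^s\;:\;(v,0)\in dF(T_\xi\wt Z)\text{ for all }\xi\in\wt Z^\circ\big\}\;. $$
The space $V_0$ is $U_0$-invariant, and it lies in $V$ by Lemma \ref{lem:blocks}. By \eqref{eq:full}, $V_0=V$. So $dF(T_\xi\wt Z)$ contains $V_\C\times\{0\}$, while its dimension is $r\leq\dim V$. The two spaces are then equal, whence $r=\dim V$ and $dh=0$.
\end{proof}

Taking $h=0$, we get the following.

\begin{cor}\label{cor:rank}
Let $(Z,w)$ be an equivariant pair, with $w$ of rank $r\geq0$. Then $y(\wt Z)$ lies in an affine subspace of dimension $r$, in which it has non-empty interior. If $r\geq1$, then $r=\dim V$ and $\Lambda_0\neq0$.
\end{cor}

\subsection{Vanishing of twisted functions}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $w$ is constant, then $\wt Z=Z$ is compact and the claim is clear. So let $w$ have rank $r\geq1$, and set $m:=\dim Z$. Suppose that $h$ is a non-constant twisted holomorphic function. By Proposition \ref{prop:density}, $F=(w,h)$ has rank $r+1$. The set
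$$ \wt S\;:=\;\big\{\xi\in\wt Z\;:\;\dim_\xi F^{-1}(F(\xi))\geq m-r\big\} $$
is analytic, by the semicontinuity theorem for the dimension of fibres \cite[Section 3.6]{fischer}. It is $\Gamma_0$-invariant and different from $\wt Z$, so it is the preimage of a proper analytic subset $S\subset Z$.

Through each point of $\wt S$ there passes a component of a fibre of $F$ of dimension at least $m-r$, and this component lies in $\wt S$. So the rank of $F$, hence of $w$, on each irreducible component of $\wt S$ is at most $(m-1)-(m-r)=r-1$. We apply Corollary \ref{cor:rank} to the pairs obtained by restriction to the components of $S$. It shows that $y(\wt S)$ lies in a countable union of affine subspaces of dimension at most $r-1$. On the other hand, $y(\wt Z)$ has non-empty interior in the $r$-dimensional space $V$. So we can choose
$$ y^0\;\in\;y(\wt Z)\setminus y(\wt S)\;. $$

The function $h$ is $\Lambda_0$-invariant. By Lemma \ref{lem:blocks}(i), $|h|$ attains its maximum over $y^{-1}(y^0)$ at some point $\xi$. Since $w$ takes values in a translate of $V_\C\simeq\C^r$, the fibre of $w$ through $\xi$ has an irreducible component of dimension at least $m-r$ containing $\xi$. This component lies in $y^{-1}(y^0)$, so $h$ is constant on it by the maximum principle. Hence $\xi\in\wt S$, against the choice of $y^0$.
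\end{proof}

\section{Deformations of Oeljeklaus-Toma manifolds}

\subsection{Compactness of holomorphic maps}

The differentials $dz_j$ on $\D$ define classes in the first cohomology of $X$ twisted by the characters $\sigma_j$. The next theorem says that, if the pull-backs of these classes are represented by the components of a holomorphic map along a convergent sequence of complex structures, then they are so in the limit.

\begin{thm}\label{thm:montel}
Let $X$ be an Oeljeklaus-Toma manifold, and let $N$ be a compact connected differentiable manifold.
\begin{enumerate}
\item[(i)] For any complex structure $J$ on $N$, two homotopic non-constant holomorphic maps $(N,J)\to X$ are equal.
\item[(ii)] Let $J_\nu$ be complex structures on $N$ converging in $C^\infty$ to a complex structure $J$, and let $f_\nu\colon(N,J_\nu)\to X$ be pairwise homotopic holomorphic maps. Then a subsequence of $(f_\nu)$ converges in $C^\infty$ to a holomorphic map $(N,J)\to X$.
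\end{enumerate}
\end{thm}

\begin{proof}
Homotopic maps lift to maps $\wt N\to\D$ which are equivariant for one and the same homomorphism $\pi_1(N)\to\Gamma$. Here $\wt N$ is the covering defined by its kernel, and we call $\Gamma_0$ its image. If $\Gamma_0$ is trivial, then the lifts are constant and both statements are clear. Otherwise, Lemma \ref{lem:blocks}(iii) and Corollary \ref{cor:rank}, applied to any one of the given maps, yield $U_0\neq1$ and $\Lambda_0\neq0$. By \eqref{eq:arith}, every $\sigma_j$ is then non-trivial on $U_0$.

For (i), the difference of the $j$th components of the two lifts is twisted by $\sigma_j$. It vanishes by Theorem \ref{thm:liouville}.

For (ii), let $z_{\nu,j}$ be the components of the lift of $f_\nu$. They satisfy
\begin{equation}\label{eq:cocycle}
z_{\nu,j}\circ\gamma\;=\;\sigma_j(u)\,z_{\nu,j}+\sigma_j(a)\qquad\text{for }\gamma=(a,u)\in\Gamma_0\;.
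\end{equation}
Fix a compact set $P\subset\wt N$ whose interior surjects onto $N$, and set $R_{\nu,j}:=\max_P|z_{\nu,j}|$. By \eqref{eq:cocycle}, the functions $z_{\nu,j}/(1+R_{\nu,j})$ are uniformly bounded on each compact set. They solve the elliptic equations $\overline\partial_{J_\nu}z=0$, whose coefficients converge in $C^\infty$. By interior estimates, and after passing to a subsequence, one of the following holds for each $j$:
\begin{itemize}
\item $z_{\nu,j}$ converges in $C^\infty_{\rm loc}$ to a $J$-holomorphic function $z_j$ satisfying \eqref{eq:cocycle};
\item $R_{\nu,j}\to\infty$, and $z_{\nu,j}/R_{\nu,j}$ converges to a $J$-holomorphic function $h_j$, twisted by $\sigma_j$, with $\max_P|h_j|=1$.
\end{itemize}
In the second case $h_j$ is not constant, since $\sigma_j$ is non-trivial on $U_0$. We exclude this case.

Let first $j\leq s$. Then $\Im h_j\geq0$, so $\Im h_j>0$ by the open mapping theorem. Since $\sigma_j(u)>0$, the pluriharmonic function $\arg h_j\in(0,\pi)$ descends to $N$. It is therefore constant, and so is $h_j$, which is absurd. Thus $z_{\nu,j}\to z_j$. The limit is not constant, because $\Lambda_0\neq0$, and $\Im z_j\geq0$. Hence $\Im z_j>0$.

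So $w:=(z_1,\dots,z_s)$ makes $(N,J)$ an equivariant pair. For $j>s$, the second case is now excluded by Theorem \ref{thm:liouville}. Therefore the lifts converge to an equivariant holomorphic map $\wt N\to\D$.
\end{proof}

\subsection{Deformations in the large}

By a {\em family} we mean a proper holomorphic submersion $\mathcal X\to\Delta$ onto the disc, with connected fibres $X_\tau$. Two compact complex manifolds are {\em deformations in the large} of each other if they are joined by a finite chain of families. Allowing any connected complex space as a base gives the same notion, since two points of such a space are joined by a chain of holomorphic discs.

\begin{thm}\label{thm:family}
Let $X$ be an Oeljeklaus-Toma manifold and let $\mathcal X\to\Delta$ be a family.
\begin{enumerate}
\item[(i)] If uncountably many fibres are bimeromorphic to $X$, then every fibre is a modification of $X$.
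\item[(ii)] If uncountably many fibres are biholomorphic to $X$, then the family is isomorphic to $X\times\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
A meromorphic map from a complex manifold to $X$ is holomorphic. Indeed, in a small ball it is holomorphic off a set of codimension at least two, whose complement is simply connected. It lifts there to $\D$, and the lift extends by the Hartogs theorem. The extension still has values in $\D$, by the minimum principle.

Trivialize the family differentiably, so that $X_\tau=(N,J_\tau)$. There are countably many homotopy classes of maps $N\to X$. So there is a class $\mathfrak c$ of degree one such that
$$ T\;:=\;\{\tau\in\Delta\;:\;\mathfrak c\text{ contains a holomorphic map }f_\tau\colon X_\tau\to X\} $$
is uncountable. In case (ii) we choose $\mathfrak c$ so that some $f_\tau$ is a biholomorphism. By Theorem \ref{thm:montel}, the map $f_\tau$ is unique and $T$ is closed.

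We claim that $T$ is open and that $f_\tau$ depends holomorphically on $\tau$. Fix a homomorphism $\pi_1(\mathcal X)=\pi_1(N)\to\Gamma$ representing $\mathfrak c$. Let $E_j$ be the flat holomorphic bundle on $\mathcal X$ given by the representation
$$ (a,u)\;\mapsto\;\begin{pmatrix}\sigma_j(u)&\sigma_j(a)\\0&1\end{pmatrix}. $$
A holomorphic section of $E_j$ on $X_\tau$ is a pair $(z,\lambda)$, where $\lambda\in\C$ and $z$ is a holomorphic function on $\wt X_\tau$ with $z\circ\gamma=\sigma_j(u)z+\lambda\sigma_j(a)$. For $\tau\in T$, the lift of $f_\tau$ gives a section with $\lambda=1$, and the sections with $\lambda=0$ vanish by Theorem \ref{thm:liouville}. So $h^0(X_\tau,E_j)=1$ on $T$.

By Grauert's semicontinuity theorem \cite[Chapter 10]{gr}, the sets where $h^0(X_\tau,E_j)\geq k$ are analytic in $\Delta$. As $T$ is uncountable, $h^0(X_\tau,E_j)\geq1$ everywhere, with equality in a neighbourhood of $T$. By the base change theorem (loc.\ cit.), the section $(z_j,1)$ on a fibre over $\tau_0\in T$ extends holomorphically over a neighbourhood of $\tau_0$, and we can normalize the extension by $\lambda=1$. The inequalities $\Im z_k>0$, for $k\leq s$, persist for $\tau$ near $\tau_0$, because it is enough to check them on a compact fundamental set. This proves the claim.

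Thus $T=\Delta$, and the maps $f_\tau$ form a holomorphic map $\mathcal X\to X$. Each $f_\tau$ has degree one, so it is a modification. This is (i).

Finally, the Jacobian of $f_\tau$ is not identically zero. The set of $\tau$ for which it has a zero is closed by properness, and open by the Hurwitz theorem. In case (ii) this set is not all of $\Delta$, so it is empty. Then every $f_\tau$ is a covering of degree one, and $\mathcal X\to X\times\Delta$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:large}
Let $X$ be an Oeljeklaus-Toma manifold of simple type. Then every deformation in the large of $X$ is biholomorphic to $X$.
\end{thm}

\begin{proof}
By the main theorem of \cite{apv}, $X$ is rigid: if one fibre of a family is biholomorphic to $X$, then so are all the nearby fibres. By Theorem \ref{thm:family}(ii), such a family is trivial.
\end{proof}

\begin{rmk}
The assumption on the type enters only through \cite{apv}. When $X$ is not of simple type, Theorem \ref{thm:family} still applies, but we do not determine all the deformations of $X$.
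\end{rmk}

\section{Subvarieties of Oeljeklaus-Toma manifolds}\label{sec:sub}

An irreducible analytic subset of $X$ is called {\em flat affine} if it is the image of the intersection of $\D$ with a complex affine subspace of $\C^n$.

\begin{thm}\label{thm:flat}
Every irreducible analytic subset of an Oeljeklaus-Toma manifold is flat affine.
\end{thm}

Let $Z\subset X$ be an irreducible analytic subset of positive dimension. Denote by $\mathcal Z\subset\D$ its preimage, by $\wt Z$ an irreducible component of $\mathcal Z$, and by $\Gamma_0$ the stabilizer of $\wt Z$. A resolution of $Z$ gives an equivariant pair with group $\Gamma_0$, and we keep the notation $\Lambda_0$, $U_0$, $V$. The map $w$ is not constant on $\wt Z$, for otherwise $\Gamma_0$ would be trivial and $\wt Z$ would be a compact subvariety of $\C^n$. Hence $U_0\neq1$ and $\Lambda_0\neq0$. Moreover $\dim Z\geq2$, because on a curve the integral of $\omega=d\alpha$ would be positive. Set
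$$ E\;:=\;\big\{v\in\C^n\;:\;v\text{ is tangent to }\wt Z\text{ at every smooth point}\big\}\;. $$
This complex subspace is $U_0$-invariant. Since $\D$ is convex,
\begin{equation}\label{eq:saturated}
(z+E)\cap\D\;\subset\;\wt Z\qquad\text{for all }z\in\wt Z\;.
\end{equation}

\begin{lem}\label{lem:jets}
The space $E$ contains $\sigma(a)$ for some $a\in\OK\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $W\subset Z$ be an irreducible analytic subset of the smallest positive dimension, and let $\wt W\subset\wt Z$ be an irreducible component of its preimage. As we saw, $\dim W\geq2$.

Every twisted meromorphic function on $\wt W$ is constant. Indeed, on the normalization its polar set is invariant under the stabilizer of $\wt W$. If non-empty, it would project onto an analytic subset of $W$ of dimension $\dim W-1\geq1$. So the function is holomorphic on a resolution, and Theorem \ref{thm:liouville} applies.

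Let $\mathcal I$ be the ideal sheaf of $\mathcal Z$, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$ on $\C^n$. For $z\in\D$, define
$$ \mathcal J_k(z)\;:=\;\big\{\text{Taylor polynomials of order $k$ at $0$ of }f(z+\cdot)\;:\;f\in\mathcal I_z\big\}\;\subset\;\mathcal P_k\;. $$
Locally, $\mathcal J_k(z)$ is spanned by the jets of the products of finitely many generators of $\mathcal I$ with the monomials of degree at most $k$. These jets are holomorphic in $z$. So $\mathcal J_k$ defines a meromorphic map from $\wt W$ to a Grassmannian of $\mathcal P_k$. For $\gamma=(a,u)\in\Gamma$, the space $\mathcal J_k(\gamma z)$ is the transform of $\mathcal J_k(z)$ by $u$, which acts diagonally on monomials. Hence the ratios of the Pl\"ucker coordinates are twisted meromorphic functions on $\wt W$, and they are constant.

So there is a dense subset $W'\subset\wt W$, the complement of countably many proper analytic subsets, on which all the $\mathcal J_k$ are constant. By the Krull intersection theorem, for $z,z'\in W'$ the translation by $z'-z$ maps the germ $(\mathcal Z,z)$ onto the germ $(\mathcal Z,z')$.

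Fix a smooth point $z\in W'$ of $\wt W$. Let $Z_1$ be an irreducible component through $z$ of the intersection of $\wt Z$ with a small ball centred at $z$. By the identity principle, $Z_1+(z'-z)\subset\mathcal Z$ for all $z'\in W'$ close to $z$, and then by continuity for all $z'\in\wt W$ close to $z$. Differentiating in $z'$, we find that $T_z\wt W$ is tangent to $\wt Z$ at the general point of $Z_1$. Since $\wt Z$ is irreducible, $T_z\wt W\subset E$. This holds for a dense set of points $z$, so $\wt W$ lies in a translate of $E$. By Corollary \ref{cor:rank}, $\wt W$ is preserved by a translation $\sigma(a)$ with $a\neq0$. Therefore $\sigma(a)\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $p\colon\C^n\to Q:=\C^n/E$ be the projection and set $Y:=p(\wt Z)$. By \eqref{eq:saturated}, $\wt Z=p^{-1}(Y)\cap\D$. So $Y$ is an irreducible analytic subset of the open set $p(\D)$, and no non-zero constant vector field is tangent to it. We have to prove that $Y$ is a point.

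First, $L:=p(\sigma(\Lambda_0))$ is discrete in $Q$. The translations in $\R^s\times\C^t$ which preserve $\wt Z$ form a closed subgroup containing $\sigma(\Lambda_0)$. Its identity component is $E\cap(\R^s\times\C^t)$, so its image in $Q$ is discrete.

Next, $Y/L$ is compact. The image of $E$ under $y$ is a $U_0$-invariant subspace of $V$. By Lemma \ref{lem:jets} it contains $y(\sqrt{-1}\,\sigma(a))=\sigma_\R(a)$ with $a\neq0$, so it equals $V$ by \eqref{eq:full}. Fix $y^0\in y(\wt Z)$. By \eqref{eq:saturated}, we get $Y=p(\wt Z\cap y^{-1}(y^0))$, and Lemma \ref{lem:blocks}(i) gives the compactness.

A real linear form on $Q$ which vanishes on $L$ defines a pluriharmonic function on $Y/L$, so it is constant on $Y$. Hence the tangent spaces of $Y$ lie in the real span $L_\R$ of $L$. Being complex, they lie in $Q_1:=L_\R\cap\sqrt{-1}\,L_\R$. Thus $Y$ lies in a translate of $Q_1$. Since $L$ preserves $Y$, we have $L\subset Q_1$, that is, $Q_1=L_\R$. So $Y/L$ is an irreducible subvariety of a compact complex torus, and its stabilizer in the torus is finite.

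Suppose that $\dim Y>0$. A subvariety of a complex torus with finite stabilizer is of general type, and a variety of general type has a finite automorphism group, see \cite[Theorem 10.9 and Corollary 14.3]{ueno}. The infinite group $U_0=\Gamma_0/\Lambda_0$ acts on $Y/L$, so some $u\neq1$ acts trivially. Then the linear action of $u$ on $Q$ fixes the tangent vectors of $Y$. But its eigenvalues are among the $\sigma_j(u)$, which differ from $1$ by \eqref{eq:arith}. This contradiction concludes the proof.
\end{proof}

\section{Examples}

\subsection{Hopf surfaces}
Theorem \ref{thm:family} fails for other locally homogeneous non-K\"ahler manifolds. The classical example is the quotient $X_\tau$ of $\C^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(z_1/2+\tau z_2,\,z_2/2)$. The surfaces $X_\tau$ with $\tau\neq0$ are all biholomorphic, and their holomorphic vector fields form a space of dimension $2$. For $X_0$ this dimension is $4$.

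\subsection{Inoue surfaces in higher dimension}
It is known that proper subvarieties of positive dimension do occur, compare \cite{ovv}. We give an explicit case.

\begin{exa}
Let $\theta>1$ satisfy $\theta^3=\theta+1$, and set $K':=\Q(\theta)$. The unit $\theta$ is fundamental, so $K:=K'(\sqrt\theta)$ has degree $6$, with $(s,t)=(2,2)$. Choose $\sigma_3$ and $\sigma_4$ with the same restriction to $K'$. By the Dirichlet unit theorem, there is a totally positive unit $u$ with $\sigma_1(u)\neq\sigma_2(u)$. The group $U:=\langle\theta,u\rangle$ defines an Oeljeklaus-Toma manifold, of simple type because $u\notin K'$. The plane $\{z_1=z_2,\ z_3=z_4\}$ projects onto a flat affine surface in $X(K,U)$, the image of the Inoue surface $X(K',\langle\theta\rangle)$. By Theorem \ref{thm:large}, the fourfold $X(K,U)$ is biholomorphic to all its deformations in the large.
\end{exa}

\subsection{Manifolds with one complex place}
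Let $t=1$. In this case $X(K,U)$ is locally conformally K\"ahler \cite{ot}. A proper subfield $K'\subset K$ is totally real, since a non-real embedding of $K'$ and its conjugate would extend to at least four non-real embeddings of $K$. Its degree is at most $(s+2)/2$, so its unit group has rank at most $s/2$ and cannot contain $U$. Hence $X(K,U)$ is of simple type, and Theorem \ref{thm:large} gives:

\begin{cor}
For every $s\geq1$, each Oeljeklaus-Toma manifold with $s$ real places and one complex place is biholomorphic to all its deformations in the large.
\end{cor}

\end{document}
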